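# Root elements and the simple groups covered by two classes of subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubboloni, Spiga and Weigel determined the finite simple groups covered by the conjugates, or by the automorphic images, of two proper subgroups. We give a short proof that needs no machine computation. In a classical group the second subgroup is forced to be irreducible and to contain a long root element, so Kantor's 1979 classification applies.

## 1. Introduction

Let $G$ be a finite non-abelian simple group. Let $\gamma(G)$ be the least number of proper subgroups whose conjugates cover $G$. Define $\gamma_w(G)\le\gamma(G)$ in the same way using $\mathrm{Aut}(G)$-conjugates. Consider the simple groups in the following lists.

* **List A:** $L_2(q)$, $L_3(q)$, $L_4(q)$, $U_3(3^a)$, $U_3(5)$, $U_4(q)$, $Sp_{2m}(2^a)$, $PSp_6(3^a)$, $G_2(2^a)$, $F_4(3^a)$, ${}^2F_4(2)'$, $A_7$, $M_{11}$.
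* **List B:** $A_9$, $M_{12}$, $G_2(3)$, $U_6(2)$, $P\Omega_8^+(2)$, $P\Omega_8^+(3)$.

Up to isomorphism, List A includes $A_5$, $A_6$, $A_8$, $PSp_4(3)$, $G_2(2)'$ and ${}^2G_2(3)'$.

**Theorem** ([BSW, Theorem 1.3 and Corollary 1.6]). *We always have $\gamma_w(G)\ge2$. Moreover, $\gamma(G)=2$ if and only if $G$ is in List A, and $\gamma_w(G)=2$ if and only if $G$ is in List A or List B.*

**Previous work.** Saxl [Sa] proved $\gamma_w\ge2$. The infinite families of coverings were constructed in [Dy, BL, BLW1]. The condition $\gamma=2$ was decided for alternating groups in [Bu], linear groups in [BL], classical groups of large dimension in [BLW2], and exceptional and sporadic groups in [Pe].

To my knowledge, the monograph [BSW] contains the only proof of the whole theorem. Its bulk concerns classical groups. It finds one subgroup from a Singer-type element. It finds the other by taking "Bertrand elements" through the classification in [GPPS], with estimates for Landau's function. More than a dozen low-dimensional families are treated separately using tables of maximal subgroups, and many groups are treated by computer. The non-classical groups are handled largely by reference to earlier papers.

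**What is new.** We keep the first step and replace the second. The elements that the first subgroup misses force the second to be irreducible and to contain a root element. One short proposition then finishes the argument, essentially uniformly in the dimension and the field. Among the infinite classical families to be excluded, only $U_3(q)$, $PSp_4(q)$ and $P\Omega_8^+(q)$ still need their own lists of maximal subgroups. We also prove the non-classical cases directly and replace the computer calculations by short arguments.

Using an element that powers to a root element is an old device in generation problems. It is analogous to Jordan's use of 3-cycles; see the end of [GM2, §2]. Our treatment of the three small families borrows some test elements from [BSW].

**What is quoted.** We use the classification of finite simple groups and the published results on subgroups stated below. Data on individual groups come from the Atlas [At], as completed in [Wi, DLP]. Like [BSW], we quote some constructions of coverings from [Dy, BLW1]. We quote no non-existence result about coverings and no result of [BSW]. The further results of [BSW], such as the enumeration of all covering pairs, are not considered.

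**Terminology.** A subgroup *meets* an element if it contains an $\mathrm{Aut}(G)$-conjugate of it, and *misses* it otherwise. A *cover* is a pair $H,K$ of maximal subgroups, possibly equal, that between them meet every element. Thus **$K$ meets everything that $H$ misses**. Sections 3–6 show that groups outside the two lists have no cover. Section 7 treats the listed groups.

## 2. Tools for classical groups

### Notation

We work in the quasisimple group $G=SL_n(q)$, $SU_n(q)$, $Sp_n(q)$ or $\Omega_n^\epsilon(q)$. In the orthogonal case $n\ge7$, and $q$ is odd if $n$ is odd. The natural module is $V=F^n$, where $|F|=p^f$ equals $q^2$ for unitary groups and $q$ otherwise.

Except in $P\Omega_8^+(q)$ and $Sp_4(2^a)$, automorphisms are induced by semilinear similarities and duality. They therefore preserve the properties of Jordan blocks and invariant subspaces used below.

A *point* is a 1-space. We write $P_k$ and $N_k$ for the stabilisers of totally singular and nondegenerate $k$-spaces, with $N_1$ always the stabiliser of a nonsingular point. A superscript $\pm$ gives the type of the subspace, or of its perpendicular space when $k=1$.

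Test elements are direct sums of the following blocks. The sums are orthogonal when there is a form.

* $t$ is a **root element**. This is a transvection, except in orthogonal groups, where it is an element with $[V,t]$ totally singular of dimension 2. As a block it acts on a 2-space, or in the orthogonal case on a 4-space of plus type.
* $J_d$ is a unipotent Jordan block.
* $s_d$ is a Singer cycle of the full isometry group of a $d$-space. It is irreducible. Its order is $q^d-1$ (linear), $q^d+1$ (unitary, $d$ odd), or $q^{d/2}+1$ (symplectic, or orthogonal of minus type).
* $h_{2k}$ is a Singer cycle of $GL_k(F)$ acting on a dual pair of totally singular $k$-spaces.
* $1$ is the identity on the remaining space.

In linear and unitary groups we choose the generators $s_d$ so that the sum has determinant 1. In orthogonal groups with $q$ odd, $s_d$ and $h_d$ lie in $SO\setminus\Omega$. So the square of one, or the sum of two, lies in $\Omega$.

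For $e\ge3$, let $r_e$ be a prime modulo which $p$ has order $fe$. By Zsigmondy's theorem it exists unless $|F|^e=64$, and $r_e\equiv1\pmod{fe}$. Primitive prime divisors also give the following facts.

* For $d\ge3$, the elements $s_d^2$ and $s_d^4$ are irreducible.
* For $n\ge5$ and a prime $b\mid n$, the element $s_{n-2}^b$ is irreducible.
* In an orthogonal group, if $k\ge3$ is odd and $1\le j\le2k$, then $h_{2k}^j$ has two non-isomorphic irreducible summands of dimension $k$.

### Three quoted theorems

**Theorem A** (Aschbacher [As]; see [KL]). *A maximal subgroup $K$ of $G$ is reducible ($\mathcal C_1$), imprimitive ($\mathcal C_2$), of extension field type ($\mathcal C_3$), of tensor type ($\mathcal C_4,\mathcal C_7$), of subfield type ($\mathcal C_5$), of extraspecial type ($\mathcal C_6$), classical ($\mathcal C_8$), or in the class $\mathcal S$. In the last case $K^\infty$ is quasisimple and absolutely irreducible, is not realisable over a proper subfield, and preserves no classical form that $G$ does not.*

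The next statement is the absolutely irreducible case of [Ka1, Theorems I and II]. The list for transvections is also restated in [Eb, §1].

**Theorem K** (Kantor). *Let $n\ge5$, and let $N\le G$ be absolutely irreducible and generated by a conjugacy class of root elements. Then one of the following holds.*

1. *$N$ is an $n$-dimensional classical group over a subfield of $F$, acting naturally.*
2. *$N$ is monomial, or is $S_{n+1}$ or $S_{n+2}$ inside $Sp_n(2)$ and generated by transvections.*
3. *$n=6$ and $N=3.U_4(3).2<SU_6(2)$.*
4. *$G=\Omega_7(q)$ and $N=G_2(q_0)$; or $G=\Omega_8^+(q)$.*

**Theorem S.** *Let $n\ge3$, and exclude $SL_3(4)$, $SU_3(3)$, $SU_3(5)$, $SU_4(2)$, $SU_4(3)$, $SU_5(2)$, $SU_6(2)$, $Sp_4(3)$, $Sp_8(2)$ and $\Omega_7(3)$. Every maximal subgroup $H$ containing the element $x$ below is as shown.*

| $G$ | $x$ | $H$ |
|---|---|---|
| $SL_n$, $SU_n$ ($n$ odd), $Sp_n$, $\Omega_n^-$ | generator of $\langle s_n\rangle\cap G$ | in $\mathcal C_3$, or $O_n^-(q)<Sp_n(q)$ with $q$ even |
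| $SU_n$, $n$ even | $s_{n-1}\oplus s_1$ | $N_1$ |
| $\Omega_n$, $n$ odd | $s_{n-1}^2\oplus1$ | $N_1^-$ |
| $\Omega_n^+$, $n\ge10$ | $s_{n-2}\oplus s_2$ | $N_2^-$, or in $\mathcal C_3$ with extension degree 2 |

For the first three rows see [Ka2], [Be] and [MSW, Theorem 1.1]. The last row follows from [GM1, Lemma 2.9]. Indeed, $x$ fixes no point, and the extra groups listed there for $\Omega_{14}^+(2)$ and $\Omega_{20}^+(2)$ have no elements of order 65 and 513 respectively.

### Two consequences

A $\mathcal C_3$-subgroup preserves a structure over an extension field $E$ of prime degree $b\mid n$. In a symplectic or orthogonal group, we call it *unitary* if it has type $GU_{n/2}(q)$.

**Lemma 1.** *Let $n\ge3$, let $M\in\mathcal C_3$ have degree $b$, and let $g\in M$.*

(a) *Every primary component of $g^b$ has dimension divisible by $b$.*

(b) *If $g$ is unipotent, then either all its Jordan block multiplicities are divisible by $b$, or $b=p$ and all its block sizes are divisible by $p$.*

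(c) *Let $G$ be symplectic or orthogonal, with $b=2$. Suppose a primary component of $g^2$ is irreducible and nondegenerate of dimension $d\ge4$. Then $M$ is unitary if and only if $d/2$ is odd.*

(d) *If $M$ contains a root element, then $G$ is orthogonal and $M$ is unitary.*

*Proof.* (a) The map $g^b$ is $E$-linear, so its primary components are $E$-subspaces.

(b) If $g$ is $E$-linear, the first alternative holds. Otherwise $b=p$, and $V\otimes_FE$ is induced from a $\langle g^p\rangle$-module. This gives the second alternative.

(c) The component is an irreducible nondegenerate $E$-space of dimension $d/2>1$. Such spaces have odd dimension for hermitian forms and even dimension for the other forms.

(d) A root element has a Jordan block of size 1, so it is $E$-linear. By (b), $G$ is orthogonal, $b=2$, and the element is an $E$-transvection with singular centre. Orthogonal groups over $E$ have no such elements. ∎

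**Proposition 2.** *Let $n\ge5$, and let $G$ be none of $\Omega_8^+(q)$, $Sp_n(2^a)$, $SU_6(2)$. Let $K$ be an irreducible maximal subgroup containing a root element. Then one of the following holds.*

1. *$G=SL_n(q)$ and $K\in\mathcal C_8$.*
2. *$G$ is orthogonal and $K$ is a unitary $\mathcal C_3$-subgroup.*
3. *$G=\Omega_7(q)$ and $K=G_2(q)$.*
4. *$K\in\mathcal C_2\cup\mathcal C_4\cup\mathcal C_5\cup\mathcal C_7$, and no $r_e$ with $e>n/2$ divides $|K|$.*

*Proof.* Let $t\in K$ be a root element. If $K\in\mathcal S$, then $K^\infty\langle t\rangle$ is generated by the conjugates of $t$. Theorem K and the conditions defining $\mathcal S$ leave only case 3. Lemma 1(d) deals with $\mathcal C_3$. Under our hypotheses, $\mathcal C_8$ occurs only in $SL_n(q)$.

Suppose $K\in\mathcal C_6$, with normal subgroup $R$ of extraspecial type. Then $t$ acts nontrivially on $R/Z(R)$, so some $[t,g]$ with $g\in R$ is noncentral in $R$. Its fixed space has codimension at least $n/2$. It is also a product of two root elements, so $n\le4$, or $G$ is orthogonal and $n\le8$. But $\Omega_7(q)$ and $\Omega_8^-(q)$ have no $\mathcal C_6$-subgroups.

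In the four remaining classes, suppose $r_e$ divides $|K|$ with $e>n/2$. This prime does not divide $|GL_d(F)\wr S_k|$ for $d,k\le n/2$. Nor does it divide $|F^\times GL_n(F_0)|$ for a proper subfield $F_0$. Hence $K$ is monomial and $r_e\le n$, which forces $f=1$.

A unipotent monomial matrix has Jordan blocks of $p$-power size, so $p=2$. But monomial groups over $\mathbb F_2$ are reducible, a contradiction. ∎

## 3. Classical groups outside the lists

Suppose $H,K$ is a cover, where $H$ meets the element $x$ of Theorem S. The groups $U_5(2)$, $\Omega_7(3)$, $\Omega_8^-(2)$ and $\Omega_{10}^+(2)$ are left to Section 6.

### 3.1. $SL_n(q)$, $n\ge5$

Here $H\in\mathcal C_3$, of degree $b$. Put
$$y=s_{n-1}\oplus s_1,\qquad z=\begin{cases}s_2\oplus s_{n-2}&b\text{ odd},\\ s_3\oplus s_{n-3}&b=2,\end{cases}$$
taking $s_3\oplus s_3^{-1}$ in the last case if $n=6$.

An eigenvalue $\lambda$ of $s_{n-1}$ has order $\nu=(q^{n-1}-1)/(q-1)>n$ modulo $F^\times$. So $y^b$ has a primary component of dimension 1. Also $z^b$ has one of dimension $n-2$ or 3 respectively. By Lemma 1, $H$ misses $t$, $y$ and $z$.

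The only proper nonzero subspaces fixed by $y$ are a point and a hyperplane, and $z$ fixes neither kind. So $K$ is irreducible. Its order is divisible by $r_{n-1}$, or by $r_5$ if $G=SL_7(2)$. Proposition 2 gives $K\in\mathcal C_8$.

The eigenvalues of $y$ are then permuted by $\mu\mapsto c\mu^{-1}$ or $\mu\mapsto c\mu^{-\sqrt q}$, for some $c\in F^\times$. Thus $\lambda^{q^i+1}$ or $\lambda^{q^i+\sqrt q}$ lies in $F$ for some $0\le i\le n-2$. Both exponents are less than $\nu$, a contradiction.

### 3.2. $SU_n(q)$, $n\ge5$ odd

Here $H\in\mathcal C_3$, with $b$ odd. By Lemma 1 it misses
$$t,\qquad y=s_{n-2}\oplus s_1\oplus1,\qquad J_2\oplus J_{n-2},\qquad J_1\oplus J_{n-1}.$$
The only reducible maximal subgroups meeting $y$ are $N_1$ and $N_2$. They miss the third and fourth elements respectively. So $K$ is irreducible, contains a root element, and has order divisible by $r_{n-2}$. This contradicts Proposition 2.

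### 3.3. $SU_n(q)$, $n\ge6$ even, $(n,q)\ne(6,2)$

Here $H=N_1$. It misses
$$J_n,\qquad y=s_3\oplus s_{n-3},\qquad g=t\oplus h_{n-2}^{q+1},$$
where $y=s_3\oplus s_3^{-1}$ if $n=6$. The first fixes no proper nonzero nondegenerate subspace, and the second fixes no nonzero totally singular one. A power of the third is $t$. So $K$ is irreducible and contains a root element. For $n\ge8$, the prime $r_{n-3}$ contradicts Proposition 2.

For $n=6$, Proposition 2 gives $K\in\mathcal C_2\cup\mathcal C_4\cup\mathcal C_5$. Because of $y$ and $g$, its order is divisible by $r_3$ and by a primitive prime divisor of $q^4-1$. This leaves the types $GL_3(q^2).2$, $Sp_6(q)$ and $O_6^\pm(q)$.

The first type misses $y$, since $y^2$ fixes no totally singular 3-space. The others miss $J_3\oplus s_3^{q+1}$, since no scalar multiple of this element is similar to its inverse. But $H$ misses this element too.

### 3.4. $Sp_n(q)$, $n\ge6$, $q$ odd, $(n,p)\ne(6,3)$

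Here $H\in\mathcal C_3$, so $H$ misses $t$. It also misses $y=s_2\oplus s_{n-2}$. Otherwise Lemma 1(a) would give $b=2$, and Lemma 1(c), applied to $x$ and $y$, would give $n/2\equiv(n-2)/2\pmod2$.

Put $u=J_n$ if $b\ne p$. If $b=p$, then $n\ge10$, and we put $u=J_4\oplus J_{n-4}$. By Lemma 1(b), $H$ misses $u$.

The only reducible maximal subgroup meeting $y$ is $N_2$, which misses $u$. So $K$ is irreducible, and the prime $r_{n-2}$ contradicts Proposition 2.

### 3.5. $\Omega_n(q)$, $n\ge7$ odd

Here $H=N_1^-$. It misses $J_n$. It also misses $y=s_2\oplus s_{n-3}\oplus1$, whose only fixed point has perpendicular space of plus type. As in 3.3, these two elements force $K$ to be irreducible. Also $r_{n-3}$ divides $|K|$.

For $\Omega_7(5)$ this is already impossible. Its irreducible maximal subgroups $2^6{:}A_7$, $Sp_6(2)$ and $G_2(5)$ have order prime to $r_4=13$ [BHR].

In the other cases $h_{n-5}^2$ has no eigenvalue $\pm1$. So every nonsingular point fixed by $t\oplus h_{n-5}^2\oplus1$ is isometric to the last summand, whose perpendicular space has plus type. Thus $H$ misses this element, and $K$ contains a root element. Since $r_4\nmid|G_2(q)|$, this contradicts Proposition 2.

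### 3.6. $\Omega_n^-(q)$, $n=2m\ge8$

Here $H\in\mathcal C_3$. Let $k$ be the largest odd integer less than $m$. Then $k\ge3$ and $\gcd(k,n)=1$. Put
$$y=s_{n-2}\oplus h_2,\qquad z=s_{n-2k}\oplus h_{2k}.$$
As in 3.4, $H$ misses $y$. By Lemma 1(a), every $\mathcal C_3$-subgroup misses $z$. A reducible subgroup meeting $y$ fixes a point or a hyperbolic 2-space, and $z$ fixes neither. So $K$ is irreducible and not in $\mathcal C_3$.

If $H$ is not unitary, it misses $t$. If $H$ is unitary, then $m$ is odd, and $H$ misses $t\oplus s_{n-6}^2\oplus1$ by Lemma 1(c). In either case $K$ contains a root element, and the prime $r_{n-2}$ contradicts Proposition 2.

### 3.7. $\Omega_n^+(q)$, $n=2m\ge10$

Let $k$ be the largest odd integer with $k\le m-2$. Put
$$y=s_4\oplus s_{n-4},\qquad g=t\oplus h_{2k}^2\oplus1.$$
By Lemma 1(a), every $\mathcal C_3$-subgroup of degree 2 misses $g$.

The subgroups $N_2^-$ and $N_4^-$ also miss $g$. Otherwise the generalised 1-eigenspace of $g$, which has plus type and dimension 4 or 6, would be an orthogonal sum of two invariant spaces of minus type. Neither summand contains a totally singular 2-space. So $t$ would act on each as a transvection with singular centre, which is impossible.

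Next, $H$ misses $y$. This is clear for $H=N_2^-$. For $H\in\mathcal C_3$, apply Lemma 1(c) to the blocks $s_{n-2}$ of $x$ and $s_{n-4}$ of $y$.

Hence $K$ meets $y$ and $g$. The only reducible maximal subgroup meeting $y$ is $N_4^-$. So $K$ is irreducible, is not unitary, and contains a root element. The prime $r_{n-4}$ contradicts Proposition 2.

### 3.8. $SU_3(q)$ and $Sp_4(q)$

We use the classical lists of Mitchell and Hartley; see [BHR, Chapter 8].

Let $G=SU_3(q)$, with $p\ne3$ and $q\ne2,5$. Then $H=(q^2-q+1){:}3$. So $K$ contains an element of order $q^2-1$, and the list gives $K=P_1$ or $N_1$. Now $H$ misses $J_3$, and by Lemma 1(a) it misses $s_1\oplus s_1^{-1}\oplus1$. The former is missed by $N_1$ and the latter by $P_1$.

Let $G=Sp_4(q)$, with $q\ge5$ odd. Then $H=SL_2(q^2).2$. It misses $J_4$, and each of its element orders divisible by $p$ divides $4p$. So $K$ meets $t\oplus s_2$, and the list gives $K=Sp_2(q)\wr S_2$ or $P_1$. The former misses $J_4$. The latter misses the elements of order $p(q+1)$ in $GU_2(q)<G$, as does $H$.

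### 3.9. $P\Omega_8^+(q)$, $q\ge4$

By Kleidman [Kl1], up to automorphisms every maximal subgroup has one of these types:

1. $P_1$, $N_1$, $N_2^+$;
2. $P_2$, $N_2^-$, $N_3$;
3. $O_2^\pm(q)\wr S_4$, $O_4^\pm(q)\wr S_2$;
4. $PGL_3(q)$, $PGU_3(q)$, or a subfield group $\Omega_8^\pm(q_0)$, ${}^3D_4(q_0)$;
5. $O_1(q)\wr S_8$ or $\Omega_8^+(2)$ for prime $q$, and $A_{10}$ or $Sz(8)$ for $q=5$.

Let $d=\gcd(2,q-1)$. This time choose $H$ to meet $h_6^d\oplus1$, of order $(q^3-1)/d\ge62$. A primitive prime divisor of $q^3-1$ excludes types 2 and 3. Types 4 and 5 have no semisimple elements of such large order. So $H$ is of type 1.

Let $y=s\oplus\rho$, where $s\in\langle s_6\rangle$ has order $r_6$ and $\rho=s_2^d$. The eigenvalues $\mu^{\pm1}$ of $\rho$ lie outside $F$, so $y$ fixes no point of $V$. The element $1\oplus\rho$ is a power of $y$. On either half-spin module, the eigenvalues of a lift of this power are square roots of $\mu^{\pm1}$, so they also lie outside $F$. Thus no automorphic image of $y$ fixes a point. Since $r_6\nmid|N_2^+|$, the group $H$ misses $y$.

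Let $z=s_4^d\oplus s_4^{2d}$, of odd order $(q^2+1)/d\ge13$. Its two blocks are non-isomorphic, so its centraliser has order prime to $p$. No automorphic image of $z$ has eigenvalue 1, since its centraliser would then contain $\Omega_4^-(q)$. Every image therefore has two irreducible summands of dimension 4. So types 1 and 2 miss $z$.

Hence $K$ meets $y$ and $z$. Since $r_6$ divides $|K|$, it is $PGU_3(q)$ or of type 5. All prime divisors of the order of $z$ are $1$ modulo 4, and among these groups only $Sz(8)$, with $q=5$, has an element of that order. But then $y$ has order 21, which is not an element order of $Sz(8)$.

## 4. Exceptional groups outside the lists

Write $\Phi_i=\Phi_i(q)$, and let $d$ be the order of the centre of the simply connected group. We quote [GM1, Proposition 2.11] and [GM2, Theorem 2.1], which complete work of Weigel [We].

**Theorem T.** *Each group below has cyclic subgroups $T$ of the indicated orders whose maximal overgroups have the indicated types.*

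| $G$ | order of $T$ | overgroups |
|---|---|---|
| ${}^2B_2(q)$, $q\ge8$ | $q\pm\sqrt{2q}+1$ | $T.4$ |
| ${}^2G_2(q)$, $q\ge27$ | $q\pm\sqrt{3q}+1$ | $T.6$ |
| ${}^2F_4(q)$, $q\ge8$ | $q^2+q+1\pm\sqrt{2q}(q+1)$ | $T.12$ |
| $G_2(q)$, $q\ge5$ | $q^2\pm q+1$ | $SL_3^\pm(q).2$ |
| $F_4(q)$, $q\ge3$ | $\Phi_{12}$ | ${}^3D_4(q).3$ |
| | $\Phi_8$ | $\mathrm{Spin}_9(q)$ |
| $E_6^\epsilon(q)$ | $(q^6+\epsilon q^3+1)/d$ | $L_3^\epsilon(q^3).3$ |
| | $(q^2+\epsilon q+1)\Phi_{12}/d$ | normaliser of ${}^3D_4(q)$; also $F_4(2)$, $Fi_{22}$ in ${}^2E_6(2)$ |
| $E_7(q)$ | $\Phi_2\Phi_{18}/d$ | normaliser of ${}^2E_6(q)$ |
| | $\Phi_1\Phi_9/d$ | $E_6$-parabolics, normaliser of their Levi factor |
| $E_8(q)$ | $\Phi_{15}$, $\Phi_{30}$ | $T.30$ |
| ${}^3D_4(q)$ | $\Phi_{12}$ | $T.4$ |

Except for ${}^3D_4(q)$, each group has two such subgroups, with no type of overgroup in common. So these overgroups are $H$ and $K$, and it remains to find an element that both miss.

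* For the Suzuki and Ree groups, a prime $r\ge5$ dividing $q-1$ divides neither order.
* For $E_7(q)$ and $E_8(q)$, a primitive prime divisor of $q^7-1$ divides neither order.
* For $E_6^\epsilon(q)$, take primitive prime divisors of $q^8-1$ and of $q^5-1$ (of $q^{10}-1$ if $\epsilon=-$). Neither divides $|L_3^\epsilon(q^3).3|$, and no other listed overgroup has order divisible by both.
* For $G_2(q)$ with $p\ne2$, and $F_4(q)$ with $p\ne3$, take a regular unipotent element.

The last choice works because the $p$-elements of $H$ and $K$ lie in proper connected reductive subgroups of maximal rank, and these contain no regular unipotent element. Indeed, each of the subgroups in question either centralises a nontrivial semisimple element of the algebraic group or has only unipotent elements of smaller order.

In ${}^3D_4(q)$, the subgroup $H=T.4$ misses the regular unipotent elements and the elements of orders $(q^3-1)(q+1)$ and $(q^3+1)(q-1)$. By [Kl2], the only maximal subgroup with elements of both orders is $(SL_2(q^3)\circ SL_2(q)).\gcd(2,q-1)$. It misses the regular unipotent elements for the same reason.

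The group $F_4(2)$ is treated in Section 6.

## 5. Alternating groups

Let $n\ge9$. A primitive group containing a nontrivial cycle with at least three fixed points contains $A_n$ [Jo]. A transitive group containing a cycle of length $\ell>n/2$ with $\gcd(\ell,n)=1$ is primitive. Hence:

(∗) *No transitive proper subgroup of $A_n$ contains an $\ell$-cycle with $n/2<\ell\le n-3$ and $\gcd(\ell,n)=1$.*

**Even $n$.** If $1<a<n/2$ and $\gcd(a,n)=1$, then by (∗) the only maximal subgroup meeting the cycle type $(a,n-a)$ is the stabiliser of an $a$-set. For $n\ge14$ there are two such $a$, since $\varphi(n)\ge6$. They determine $H$ and $K$, and both miss $(1,n-1)$.

For $n=10$ or $12$, we may take $H$ to be the stabiliser of a 3-set or a 5-set respectively. Then $K$ meets $(1,n-1)$ and $(2,n-2)$, so it is 2-transitive. Thus $K=M_{10}$ or $M_{12}$. Neither $H$ nor $K$ has an element of order 9.

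**Odd $n$.** Let $H$ meet an $n$-cycle. By (∗), every transitive proper subgroup misses $(2,2,n-4)$. So $K$ is the stabiliser of a 2-set or a 4-set.

Suppose $3\le a<(n-1)/2$ and $\gcd(a,n-1)=1$. A transitive group containing an element of type $(1,a,n-1-a)$ is primitive, since the block containing the fixed point has odd size and is a union of cycles. Such a group also contains an $a$-cycle. So $H$ misses this type.

For $n\ge13$ we can choose $a\ge5$, and then $K$ misses the type too. For $n=9$ or $11$, taking $a=3$ shows that $K$ stabilises a 4-set. Therefore $H$ meets $(1,1,n-2)$. For $n=11$ this is impossible, as $H=M_{11}$.

For $n=9$ it forces $H=P\Gamma L_2(8)$, whose 9-cycles lie in only one of the two $A_9$-classes. Thus $\gamma_w(A_n)\ge3$ for $n\ge10$, and $\gamma(A_9)\ge3$.

## 6. Sporadic groups and five small groups

The table lists all maximal subgroups $H$ with an element of order $a$. None of them has an element of any order in the last column. No maximal subgroup has elements of all the orders in that column. So there is no cover.

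| $G$ | $a$ | $H$ | other orders |
|---|---|---|---|
| $M_{22}$ | 11 | $L_2(11)$ | 7, 8 |
| $M_{23}$ | 23 | $23{:}11$ | 14, 15 |
| $M_{24}$ | 23 | $M_{23}$, $L_2(23)$ | 10, 21 |
| $J_1$ | 19 | $19{:}6$ | 7, 11 |
| $J_3$ | 19 | $L_2(19)$ | 12, 17 |
| $J_4$ | 43 | $43{:}14$ | 29, 37 |
| $McL$ | 11 | $M_{11}$, $M_{22}$ | 9, 14 |
| $Suz$ | 13 | $G_2(4)$, $L_3(3){:}2$, $L_2(25)$ | 11, 14 |
| $Co_3$ | 23 | $M_{23}$ | 21, 22 |
| $Co_1$ | 23 | $Co_2$, $Co_3$, $2^{11}{:}M_{24}$ | 13, 35 |
| $Ru$ | 29 | $L_2(29)$ | 16, 26 |
| $O'N$ | 31 | $L_2(31)$ | 11, 14 |
| $Fi_{22}$ | 13 | $\Omega_7(3)$, ${}^2F_4(2)'$ | 11, 21 |
| $Fi_{23}$ | 23 | $2^{11}.M_{23}$, $L_2(23)$ | 13, 17 |
| $Fi_{24}'$ | 29 | $29{:}14$ | 23, 33 |
| $HN$ | 19 | $U_3(8){:}3$ | 11, 25 |
| $Ly$ | 67 | $67{:}22$ | 31, 37 |
| $Th$ | 31 | $2^5.L_5(2)$, $31{:}15$ | 13, 19 |
| $B$ | 47 | $47{:}23$ | 17, 31 |
| $M$ | 71 | $L_2(71)$ | 41, 59 |
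| $U_5(2)$ | 11 | $L_2(11)$ | 8, 9, 15 |
| $\Omega_8^-(2)$ | 17 | $L_2(16){:}2$ | 9, 21 |
| $\Omega_{10}^+(2)$ | 31 | $2^{10}{:}L_5(2)$ | 17, 45 |
| $F_4(2)$ | 17 | $Sp_8(2)$ | 13, 16, 28 |

Five groups remain. By Sylow's theorem, a subgroup meeting two $\mathrm{Aut}(G)$-classes of subgroups of prime order $r$ has order divisible by $r^2$.

**$HS$.** Order 11 gives $H=M_{11}$ or $M_{22}$. Orders 15 and 20 then give $K=5{:}4\times A_5$, which has no element of order 8. But $H$ has one class of cyclic subgroups of order 8, whereas $G$ has three and $|\mathrm{Out}(G)|=2$.

**$J_2$.** Order 7 gives $H=U_3(3)$ or $L_3(2){:}2$, of order prime to 5. So $25$ divides $|K|$, and $K$ has an element of order 15. Hence $K=A_5\times D_{10}$, and order 12 gives $H=U_3(3)$. In both subgroups, elements of order 6 have squares in class $3A$. So both miss $6B$.

**$Co_2$.** Order 23 gives $H=M_{23}$, which has no element of order 10 or 28. Both classes of order 5 contain squares of elements of order 10, so $25$ divides $|K|$. Thus $K=McL$, $HS{:}2$ or $5^{1+2}{:}4S_4$. None has an element of order 28.

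**$He$.** Order 17 gives $H=Sp_4(4){:}2$, of order prime to 7. So $49$ divides $|K|$, and $K$ has an element of order 28. Hence $K=7{:}3\times L_3(2)$. It has one class of cyclic subgroups of order 14, whereas $G$ has two $\mathrm{Aut}(G)$-classes.

**$\Omega_7(3)$.** Order 14 gives $H=N_1^-$ or $S_9$. Order 13 then gives $K=N_1^+$, $P_3$ or $G_2(3)$. If $H=N_1^-$, the first paragraph of 3.5 shows that $K$ is irreducible of order divisible by 5, which is impossible.

So $H=S_9$. Choose orthogonal nonsingular vectors $v,w$ with $v^\perp$ and $w^\perp$ of minus type. Let $g$ be the product of $J_5$ on $\langle v,w\rangle^\perp$ and the involution acting as $-1$ on $v^\perp$. Then $g\in G$ has order 18, so $S_9$ and $G_2(3)$ miss it. Its fixed nonsingular points are isometric to $\langle v\rangle$. Its invariant totally singular subspaces lie in $v^\perp$, which has Witt index 2. So $N_1^+$ and $P_3$ miss it too.

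## 7. The groups in the lists

### 7.1. List A has $\gamma\le2$

For $Sp_{2m}(2^a)$, the subgroups $O_{2m}^\pm(2^a)$ give a covering [Dy]. Coverings of $U_3(3^a)$, $PSp_6(3^a)$, $G_2(2^a)$ and $F_4(3^a)$ are constructed in [BLW1]; see also [Pe].

In $SL_n(q)$ with $n\le4$, an element fixing no point is irreducible, or $n=4$ and its composition factors are 2-dimensional. In either case it preserves an extension field structure, of degree 2, 3, 2 for $n=2,3,4$. So a point stabiliser and a $\mathcal C_3$-subgroup suffice.

In $SU_4(q)$, the subgroups $P_2$ and $N_1$ suffice. Given $g$, let $W$ be a maximal invariant totally singular subspace, and suppose $\dim W<2$. Then $W^\perp/W$ is an orthogonal sum of non-isomorphic irreducible spaces of odd dimension. If $W=0$, one of them is a nonsingular point. If $\dim W=1$, there are two distinct eigenvalues of norm 1 on $W^\perp/W$. One of these is simple on $V$, and its eigenspace is nonsingular.

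In $A_7$, an element fixing no 2-set has type $(7)$ or $(1,3,3)$, so it is conjugate into $L_3(2)$.

The last three groups are covered as follows.

| $G$ | first subgroup | second subgroup |
|---|---|---|
| $M_{11}$ | a Sylow 2-subgroup | $L_2(11)$: orders 5, 6, 11 |
| $U_3(5)$ | $5^{1+2}{:}8$: a Sylow 5-subgroup, orders 8, 10 | $A_7$: orders 6, 7 |
| ${}^2F_4(2)'$ | $2.[2^8].5.4$: a Sylow 2-subgroup, order 10 | $L_2(25)$: orders 12, 13 |

Every element is conjugate into the indicated Sylow subgroup or is a power of an element of a listed order. The cyclic subgroups of each listed order are conjugate.

### 7.2. List B has $\gamma_w\le2<\gamma$

In each proof that $\gamma>2$, we suppose that the $G$-conjugates of maximal subgroups $H$ and $K$ cover $G$.

**$A_9$.** The types fixing no 4-set are $(9)$, $(1,1,7)$, $(3,3,3)$ and $(1,2,6)$. All occur in $P\Gamma L_2(8)$, so $\gamma_w\le2$. Section 5 gave $\gamma>2$.

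**$M_{12}$.** The outer automorphism fuses $4A$ with $4B$ and $8A$ with $8B$. So $M_{11}$ misses only $2A$, $3B$, $6A$ and $10A$. These classes meet the $2A$-centraliser $2\times S_5$, so $\gamma_w\le2$.

For $\gamma$, orders 11 and 10 give $H\in\{M_{11},L_2(11)\}$ and $K\in\{M_{10}{:}2,\ 2\times S_5\}$. Only $M_{11}$ and $M_{10}{:}2$ contain elements of order 8, each from just one of the two classes. So these are $H$ and $K$, and both miss $3B$.

**$G_2(3)$.** The subgroup $L_2(13)$ meets the elements of orders 7 and 13. Every other element lies in a parabolic subgroup. The two classes of maximal parabolics are fused by an automorphism, so $\gamma_w\le2$.

For $\gamma$, order 13 gives $H=L_2(13)$ or $L_3(3){:}2$. Order 9 shows that $K$ is parabolic or $L_2(8){:}3$. The group $G$ has two classes of cyclic subgroups of each of the orders 8 and 12. If $H=L_2(13)$, then $H$ and $K$ contain at most one class of order 8 between them. If $H=L_3(3){:}2$, then order 7 gives $K=L_2(8){:}3$, and they contain only one class of order 12.

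**$U_6(2)$.** Elements of $GU_6(2)$ are conjugate if they are similar as matrices [Wa]. So an element missed by $N_1$ has no Jordan block of size 1 with eigenvalue in $\mathbb F_4^\times=\langle\omega\rangle$. Up to scalars, the elements of determinant 1 with this property are:

* those whose characteristic polynomial is the 7th or 9th cyclotomic polynomial;
* the sum of $J_2$ and an element of order 5;
* $\omega J_3\oplus\omega^2J_3$ and $J_2\oplus\omega J_2\oplus\omega^2J_2$;
* unipotent elements with block sizes $(6)$, $(4,2)$, $(3,3)$ or $(2,2,2)$.

All occur in $Sp_6(2)$, so $\gamma_w\le2$.

For $\gamma$, order 11 gives $H=N_1$ or $M_{22}$. Both miss the elements $y$ and $g$ of 3.3, which have orders 9 and 10 and force $K$ to be irreducible. Hence $K=Sp_6(2)$ or $U_4(3){:}2$. Neither has elements of both orders 15 and 18, so $H=N_1$. Then $K$ must intersect all three classes of regular unipotent elements. These have order 8, and $K$ has only two classes of that order.

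**$P\Omega_8^+(q)$, $q=2,3$.** We show that $P_1,N_1$ is a cover. Suppose $g$ fixes no point, and let $W$ be a maximal invariant totally singular subspace. If $\dim W\ge3$, then $g$ fixes a totally singular 4-space, so $P_1$ meets $g$ by triality.

Otherwise $W^\perp/W$ is an orthogonal sum of an even number of non-isomorphic irreducible spaces of minus type. Only one such module has dimension 2, since $q\le3$. So $W=0$ and the dimensions are $6+2$ or $4+4$. Modulo scalars, $g$ then has order 9 if $q=2$, and order 10 or 14 if $q=3$. The cyclic subgroups of each of these orders form one $\mathrm{Aut}(G)$-class, which $N_1$ meets. So $\gamma_w\le2$.

For $\gamma$, the group $G$ has three classes of subgroups of order 5. Each arises from elements of order 15 if $q=2$, or of order 20 if $q=3$. In any one maximal subgroup, these elements account for at most one of the three classes. This is clear unless 25 divides its order. The remaining subgroups are $\Omega_8^+(2)<P\Omega_8^+(3)$, which has no element of order 20, and $L_2(q^2)^2.2^2$. In the latter, the 5-part of such an element lies in one of the two conjugate factors. So $\gamma>2$.

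### 7.3. The listed groups have $\gamma_w\ge2$

This is part of Saxl's theorem [Sa], but it follows quickly from the above. Suppose a maximal subgroup $H$ meets every element.

For $L_2(q)$, Dickson's list has no proper subgroup with elements of all the orders $p$ and $(q\pm1)/\gcd(2,q-1)$. Theorem T excludes $G_2(q)$ for $q\ge8$, and $F_4(3^a)$.

Suppose Theorem S applies and $G\ne Sp_4(2^a)$. A $\mathcal C_3$-subgroup misses $t$, the subgroup $N_1<SU_4(q)$ misses $J_4$, and $O_n^-(q)$ misses $s_2\oplus s_{n-2}$.

For $Sp_4(q)$ with $q\ge4$ even, Theorem S gives $H\cong SL_2(q^2).2$. Its elements of order $q+1$ have centraliser order divisible by $q^2-1$. So it misses $s_2\oplus s_2^2$, whose centraliser has order $(q+1)^2$.

The remaining groups are in the Atlas. Comparing element orders leaves only $O_8^-(2)<Sp_8(2)$, excluded as above, and $N_1<P\Omega_8^+(q)$ with $q\le3$. The subregular unipotent elements are $J_5\oplus J_3$ for $q=3$, and orthogonal sums $J_4\oplus J_4$ for $q=2$. They form an $\mathrm{Aut}(G)$-invariant set and fix no nonsingular point, so $N_1$ misses them.

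By the classification of finite simple groups, the Theorem is proved. ∎

## References

[As] M. Aschbacher, On the maximal subgroups of the finite classical groups, *Invent. Math.* 76 (1984).

[At] J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[Be] Á. Bereczky, Maximal overgroups of Singer elements in classical groups, *J. Algebra* 234 (2000).

[BHR] J. Bray, D. Holt, C. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge, 2013.

[BL] D. Bubboloni, M. S. Lucido, Coverings of linear groups, *Comm. Algebra* 30 (2002).

[BLW1] D. Bubboloni, M. S. Lucido, T. Weigel, Generic 2-coverings of finite groups of Lie type, *Rend. Sem. Mat. Univ. Padova* 115 (2006).

[BLW2] D. Bubboloni, M. S. Lucido, T. Weigel, 2-coverings of classical groups, arXiv:1102.0660.

[BSW] D. Bubboloni, P. Spiga, T. Weigel, *Normal 2-Coverings of the Finite Simple Groups and their Generalizations*, Lecture Notes in Math. 2352, Springer, 2024. Numbering follows arXiv:2208.08756.

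[Bu] D. Bubboloni, Coverings of the symmetric and alternating groups, preprint, Università di Firenze, 1998.

[DLP] H. Dietrich, M. Lee, T. Popiel, The maximal subgroups of the Monster, *Adv. Math.* 469 (2025).

[Dy] R. H. Dye, Interrelations of symplectic and orthogonal groups in characteristic two, *J. Algebra* 59 (1979).

[Eb] S. Eberhard, Diameter of classical groups generated by transvections, arXiv:2308.07086.

[GM1] R. Guralnick, G. Malle, Products of conjugacy classes and fixed point spaces, *J. Amer. Math. Soc.* 25 (2012).

[GM2] R. Guralnick, G. Malle, Simple groups admit Beauville structures, *J. London Math. Soc.* 85 (2012).

[GPPS] R. Guralnick, T. Penttila, C. Praeger, J. Saxl, Linear groups with orders having certain large prime divisors, *Proc. London Math. Soc.* 78 (1999).

[Jo] G. A. Jones, Primitive permutation groups containing a cycle, *Bull. Aust. Math. Soc.* 89 (2014).

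[Ka1] W. M. Kantor, Subgroups of classical groups generated by long root elements, *Trans. Amer. Math. Soc.* 248 (1979).

[Ka2] W. M. Kantor, Linear groups containing a Singer cycle, *J. Algebra* 62 (1980).

[KL] P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge, 1990.

[Kl1] P. Kleidman, The maximal subgroups of the finite 8-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, *J. Algebra* 110 (1987).

[Kl2] P. Kleidman, The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups, *J. Algebra* 115 (1988).

[MSW] G. Malle, J. Saxl, T. Weigel, Generation of classical groups, *Geom. Dedicata* 49 (1994).

[Pe] M. A. Pellegrini, 2-coverings for exceptional and sporadic simple groups, *Arch. Math.* 101 (2013).

[Sa] J. Saxl, On a question of W. Jehne concerning covering subgroups of groups and Kronecker classes of fields, *J. London Math. Soc.* 38 (1988).

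[Wa] G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, *J. Austral. Math. Soc.* 3 (1963).

[We] T. Weigel, Generation of exceptional groups of Lie-type, *Geom. Dedicata* 41 (1992).

[Wi] R. A. Wilson, Maximal subgroups of sporadic groups, *Contemp. Math.* 694 (2017).
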